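\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\kk}{\Bbbk}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Rset}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\vt}{\vartheta}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Recovering surfaces from module categories]
{Recovering surfaces and quantum cluster algebras from their module categories}
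\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the category of modules over the quantum upper cluster algebra of a marked surface determines the surface, up to two known coincidences. Except for once-punctured closed surfaces, the derived category suffices. Behind this is a rigidity theorem for skew-symmetric quantum upper cluster algebras, at a transcendental parameter, that have a reddening sequence and a seed with primitive columns: derived equivalent algebras of this kind are isomorphic, and every invertible bimodule comes from an isomorphism. The theorem also gives the Picard groups of square quantum matrices and of the positive parts of simply laced quantum groups. The proof locates the tropical points of a cluster variety inside a division ring and then applies the valuative independence of theta functions.
\end{abstract}
\maketitle

\section{Introduction}

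\subsection{Cluster algebras of surfaces}
A bordered surface with marked points $(S,M)$ has a cluster algebra $\cA(S,M)$, whose exchange quivers come from the triangulations of the surface \cite{FST}. Fomin, Shapiro and Thurston asked how much of the topology survives this construction. Their work and that of Gu \cite{Gu} show that the mutation class of the quiver determines $(S,M)$, apart from two \emph{exceptional pairs}:
\begin{enumerate}
\item[(i)] the unpunctured hexagon and the once-punctured triangle;
\item[(ii)] the twice-punctured monogon and the annulus with two marked points on each boundary component.
\end{enumerate}
Bridgeland and Smith \cite{BS} identified the group $\Aut^+\cA(S,M)$ of strong cluster automorphisms \cite{ASS} with the tagged mapping class group, with a few exceptions. Bucher and Yakimov \cite{BY} obtained both results by rebuilding the surface from the quiver of a maximal triangulation.

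These theorems take the clusters as given. In this paper we forget the clusters, and then the algebra as well, and keep only its category of modules. We do so for the quantum upper cluster algebras of Berenstein and Zelevinsky \cite{BZ}, which include localized skein algebras \cite{Mu} and quantum Schubert cell algebras \cite{GLS,GY}.

\subsection{The isomorphism and automorphism problems for module categories}
All algebras, bimodules and functors are linear over a field $\kk$ of characteristic $0$. Equivalences between the module categories of two algebras $U,U'$ correspond to invertible $(U,U')$-bimodules. For $U=U'$ their classes form the Picard group $\Pic U$. An isomorphism $\phi\colon U'\to U$ gives the invertible bimodule $U_\phi$, which is $U$ with the right action defined through $\phi$. In particular $\Out U\subseteq\Pic U$. The two problems studied in \cite{BY} thus become: \emph{decide when two algebras in a given class are Morita or derived equivalent}, and \emph{determine their Picard groups}.

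A commutative ring is the center of its module category, but a quantum cluster algebra often has trivial center. Even a quantum torus of rank two is Morita equivalent to domains that are not isomorphic to it. Berest, Ramadoss and Tang \cite{BRT} described these domains and proved $\Pic=\Out$ for that torus, in parallel with Stafford's theorem on the first Weyl algebra \cite{St}. Tikaradze \cite{T} computed Picard groups of quantum tori of higher rank, and Richard and Solotar \cite{RS} found Morita invariants of quantum generalized Weyl algebras. In cluster terms, these results concern seeds with at most one mutable variable. Earlier work on automorphisms in the presence of more mutable variables treats maps assumed to respect clusters \cite{CHL}, commutative algebras of rank two \cite{BD}, particular quantum groups \cite{Y1,Y2}, and maps fixing the Frobenius center at a root of unity \cite{WY}.

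\subsection{The rigidity theorem}
Throughout, a quantum upper cluster algebra has a skew-symmetric exchange matrix and a quantum parameter transcendental over $\Qset$. Any subset of its frozen variables may be inverted. We call it \emph{reddening} if its quiver has a reddening sequence. We call it \emph{primitive} if, in some seed, every column of the extended exchange matrix is a primitive vector. Principal coefficients always give a primitive algebra.

\begin{mainthm}\label{A}
Let $U$ and $U'$ be quantum upper cluster algebras, with $U$ primitive and $U'$ reddening.

{\rm(a)} Every invertible $(U,U')$-bimodule is isomorphic to $U_\phi$ for an algebra isomorphism $\phi\colon U'\to U$.

{\rm(b)} Suppose that $U$ is also reddening. Then $\Pic U=\Out U$, and if $U$ and $U'$ are derived equivalent, they are isomorphic.
\end{mainthm}

The proof has three stages.

(I) An equivalence places $U$ and $U'$ in one division ring $D$, together with a bimodule $P\subset D$. The monomial valuations of a quantum torus that are trivial on its center depend only on $D$. So $U$ and $U'$ share these valuations.

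(II) We let high powers of a cluster variable $x$ of $U$ act on $P$ and expand the results in the theta basis of $U'$. In the limit we find a theta function with the same valuations as $x$. A single inner automorphism of $D$ then carries these theta functions, up to central factors, onto a whole cluster of $U$.

(III) A computation with each exchange relation shows that the dual of $P$ is free.

Valuations were used to find the automorphisms of character varieties by March\'e and Simon \cite{MS}, and (I) is a quantum counterpart of the intrinsic description of tropical points in \cite{GHK}. The eigenvector argument in (II) follows the line of \cite{St,BRT}. The computation in (III) is close to Sierra's description of graded projective modules over the Weyl algebra \cite{Si}. Our main external input is the work of Davison and Mandel \cite{DM} and of Cheung, Magee, Mandel and Muller \cite{CMMM} on theta functions.

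\subsection{Consequences}
Fix a transcendental $v\in\kk$. Let $U_v(S,M)$ be the quantum upper cluster algebra of $(S,M)$ with inverted principal coefficients, see \S\ref{principal}.

\begin{mainthm}\label{B}
For bordered surfaces with marked points $(S,M)$ and $(S',M')$, the following are equivalent:
\begin{enumerate}
\item $U_v(S,M)$ and $U_v(S',M')$ are Morita equivalent;
\item $U_v(S,M)\cong U_v(S',M')$;
\item the surfaces are homeomorphic or form an exceptional pair.
\end{enumerate}
If neither is a once-punctured closed surface, these conditions are also equivalent to the derived equivalence of the two algebras.
\end{mainthm}

The same reconstruction applies to skein algebras, see Corollary \ref{skein}. The category also recovers the tagged mapping class group, in the form of $\Aut^+\cA(S,M)$.

\begin{mainthm}\label{C}
If $(S,M)$ is not a once-punctured closed surface, there is a surjective homomorphism
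\[
\Pic U_v(S,M)=\Out U_v(S,M)\longrightarrow\Aut^+\cA(S,M).
\]
Its kernel consists of the classes of the automorphisms that multiply each initial cluster variable by a scalar and a frozen Laurent monomial.
\end{mainthm}

Theorem \ref{A} applies beyond surfaces too. For a Weyl group element $w$ of a symmetric Kac--Moody algebra, let $A_q(\mathfrak n(w))$ be the quantum Schubert cell algebra, where $q=v^2$.

\begin{mainthm}\label{D}
Derived equivalent algebras of the form $A_q(\mathfrak n(w))$ are isomorphic, and $\Pic A_q(\mathfrak n(w))=\Aut A_q(\mathfrak n(w))$. In particular, for a connected simply laced Dynkin diagram $\Gamma$ with $r\ge2$ vertices and for $n\ge2$,
\[
\Pic U_q(\mathfrak n_+)\cong(\kk^\times)^r\rtimes\Aut\Gamma,
\qquad
\Pic\mathcal O_q(M_n)\cong(\kk^\times)^{2n-1}\rtimes\Zset_2 .
\]
\end{mainthm}

Theorem \ref{A} recovers the algebra. We recover the quiver from the algebra only when the $g$-vector fan is dense, as it is for the surfaces in Theorem \ref{C}. We do not treat algebraic parameters or exchange matrices that are only skew-symmetrizable.

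Section \ref{back} collects background. Section \ref{bridges} turns equivalences into bimodules inside a division ring, and Section \ref{val} studies the valuations of that ring. Theorem \ref{A} is proved in Section \ref{recover}, Theorem \ref{B} in Section \ref{surf}, and Theorems \ref{C} and \ref{D} in Section \ref{pic}.

\section{Background on quantum cluster algebras}\label{back}

\subsection{Quantum tori}
Let $v\in\kk$ be transcendental over $\Qset$. Let $L$ be a lattice with basis $e_1,\dots,e_N$ and an integral skew-symmetric form $\Lambda$. The \emph{quantum torus} $T$ has basis $x^m$, $m\in L$, and product
\[
x^mx^{m'}=v^{\Lambda(m,m')}x^{m+m'}.
\]
Put $x_i=x^{e_i}$. The algebra $T$ is a noetherian domain, and its units are the nonzero scalar multiples of monomials. Let $D$ be its division ring of fractions.

Set $L_0=\ker\Lambda$ and $\ol L=L/L_0$. The center of $T$ is the Laurent polynomial ring $Z=\kk[L_0]$, and $T$ is free over it. The joint eigenspaces of the conjugations by the $x_i$ are the spaces $Zx^m$. Hence every ideal of $T$ is generated by central elements. Let $K$ be the field of fractions of $Z$. Then $KT$ is simple, and $K$ is the center of $D$.

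Each $a\in\Hom(L,\Rset)$ defines a valuation
\[
\nu_a\Big(\sum c_mx^m\Big)=\min\{a(m)\mid c_m\ne0\}.
\]
For a prime $\pi$ of $Z$, the ring $T/\pi T$ is a domain, so the order of divisibility by $\pi$ is a valuation $\nu_\pi$. All these valuations extend uniquely to $D$. For $f\in D^\times$, the function $a\mapsto\nu_a(f)$ is continuous and positively homogeneous.

\subsection{Quantum upper cluster algebras}\label{qca}
A \emph{seed} consists of a quantum torus as above and vectors $b_1,\dots,b_n\in L$, $n\le N$, such that
\begin{equation}\label{compat}
\Lambda(b_k,e_j)=d\,\delta_{kj}\qquad(1\le k\le n,\ 1\le j\le N)
\end{equation}
for an integer $d>0$. The $b_k$ are the columns of the extended exchange matrix. Its first $n$ rows form the skew-symmetric exchange matrix $B$. Indices $k\le n$ are \emph{mutable} and the others are \emph{frozen}. The frozen basis vectors span a sublattice $L_f$, which contains $L_0$ by \eqref{compat}.

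Mutation at $k$ replaces $x_k$ by $x^{-e_k+[b_k]_+}+x^{-e_k+[-b_k]_+}$ and gives a seed with torus $T_k\subset D$ \cite{BZ}. Let $U^\circ$ be the intersection of the tori of all seeds obtained by repeated mutation. Choose a set of frozen indices, called \emph{non-inverted}. The \emph{quantum upper cluster algebra} is
\[
U=\{f\in U^\circ\mid\nu_j(f)\ge0\text{ for all non-inverted }j\},
\]
where $\nu_j=\nu_{e_j^*}$ is the order in $x_j$, which does not depend on the seed. The algebra $U$ contains all cluster variables and is an Ore domain with division ring $D$. Inverting its frozen variables gives $U^\circ$.

Fix a mutable index $k$. Let $E_k$ be the subtorus generated by the $x_j^{\pm1}$, $j\ne k$, and put $U_k=T\cap T_k$. The elements
\[
y=x^{b_k},\qquad p_j=1+v^{d(2j+1)}y\quad(j\in\Zset)
\]
are central in $E_k$, and
\begin{equation}\label{shift}
yx_k=v^{2d}x_ky,\qquad p_jx_k=x_kp_{j+1}.
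\end{equation}
By \cite[Sect.~5]{BZ},
\begin{equation}\label{star}
U^\circ=T\cap U_1\cap\dots\cap U_n,\qquad
U_k=\bigoplus_{r\in\Zset}x_k^r\Big(\prod_{r\le j<0}p_j\Big)E_k .
\end{equation}
It follows that $U_k$ is obtained from $U^\circ$ by inverting the $x_j$, $j\neq k$.

Since $b_k\notin L_0$, no prime factor of $p_j$ in the center of $E_k$ divides a nonzero element of $Z$. So $KU_k\cap T=U_k$. Let $\cW$ consist of the $\nu_\pi$ for all primes $\pi$ of $Z$ and the $\nu_j$ for all non-inverted $j$. Then
\begin{equation}\label{W}
U=\{f\in KU^\circ\mid\nu(f)\ge0\text{ for all }\nu\in\cW\}.
\end{equation}

When a second algebra $U'$ is present, all of its data carry a prime. Its parameter $v'$ may differ from $v$.

\subsection{Theta bases}
\begin{theorem}[\cite{GHKK,DM,CMMM}]\label{theta}
If $U$ is reddening, then $U^\circ$ has a basis $\{\vt_m\mid m\in L\}$ with the following properties.

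{\rm(a)} $\vt_m-x^m$ is a linear combination of monomials $x^{m+b}$, where $b$ is a nonempty sum of the $b_k$. For $l\in L_f$, the element $\vt_{m+l}$ is a scalar multiple of $\vt_mx^l$.

{\rm(b)} For $a\in\Hom(L,\Zset)$, we have $\nu_a(\sum c_m\vt_m)=\min\{\nu_a(\vt_m)\mid c_m\ne0\}$.

{\rm(c)} For $a\in\Hom(L,\Zset)$, the function $m\mapsto\nu_a(\vt_m)$ is the minimum of finitely many integral linear forms.

{\rm(d)} If the mutable part of $m$ lies in the interior of the $g$-vector cone of a seed, then $\vt_m$ is a monomial of that seed with all mutable exponents positive.
\end{theorem}

For the basis and parts (a) and (d), see \cite[Theorems 1.1, 1.2 and \S1.2]{DM}, together with \cite[Proposition 0.14]{GHKK} and \cite{Q}. Parts (b) and (c) are valuative independence and theta reciprocity \cite[Theorem 1.1]{CMMM}. The linear forms in (c) are the exponents of a mirror theta function, which is a Laurent polynomial in the reddening case. The passage to the quantum case is \cite[Remark 1.3]{CMMM}: by positivity, setting $v=1$ does not change supports, and initial forms that are independent at $v=1$ are independent at a transcendental $v$.

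We will use the following consequence of (a). If $a\in\Hom(L,\Rset)$ is positive on all $b_k$, then the terms of lowest $a$-degree in $f=\sum c_m\vt_m\neq 0$ are
\begin{equation}\label{lead}
\sum_{a(m)=\nu_a(f)}c_mx^m .
\end{equation}

\section{Equivalences and bridges}\label{bridges}

\begin{definition}
Let $U,U'$ be quantum upper cluster algebras with the same division ring $D$. A \emph{bridge} from $U$ to $U'$ is a nonzero $(U,U')$-sub-bimodule $P\subset D$ such that
\begin{equation}\label{bounded}
P\subseteq Uw\quad\text{and}\quad P\subseteq w'U'\qquad\text{for some }w,w'\in D^\times .
\end{equation}
Its \emph{dual} is $P^*=\{f\in D\mid Pf\subseteq U\}$.
\end{definition}

A sub-bimodule that is finitely generated on each side satisfies \eqref{bounded}, by taking common denominators. If $g\in D^\times$, then $Pg^{-1}$ is a bridge from $U$ to $gU'g^{-1}$, with dual $gP^*$. We call this operation \emph{twisting by $g$}.

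\subsection{Invertible bimodules}
\begin{lemma}\label{morita}
Let $P$ be an invertible bimodule between quantum upper cluster algebras $U$ and $U'$. Their division rings can be identified so that $P$ is isomorphic to a bridge.
\end{lemma}
\begin{proof}
The left module $P$ is finitely generated and projective, with endomorphism ring $U'$. If it had rank at least $2$, there would be nonzero $p\in P$ and $\lambda\in\Hom_U(P,U)$ with $\lambda(p)=0$. Then $\lambda(\cdot)p$ would be a nonzero element of the domain $U'$ with square zero. So $P$ has rank one, and we may assume that $P\subseteq Uw\subset D$ and $U'=\{f\in D\mid Pf\subseteq P\}$. For $0\ne p\in P$ we have $w^{-1}Up\subseteq U'$, so $D$ is the division ring of $U'$. Finally, $P$ is also finitely generated on the right.
\end{proof}

\subsection{Derived equivalences}
\begin{lemma}\label{noeth}
A reddening quantum upper cluster algebra $U$ is finitely generated and noetherian on both sides.
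\end{lemma}
\begin{proof}
Let $F_r$ be the space of elements of $U$ supported in the cube $[-r,r]^N$. By Theorem \ref{theta}(b), it has the basis $\{\vt_m\mid(m,r)\in\Sigma\}$, where $\Sigma$ is defined by the conditions $\nu_{\pm e_i^*}(\vt_m)\ge-r$ for all $i$ and $\nu_j(\vt_m)\ge0$ for non-inverted $j$. By Theorem \ref{theta}(c), $\Sigma$ is the set of lattice points of a rational polyhedral cone. So $\Sigma$ is a finitely generated monoid, and its ideals are finitely generated.

Choose an injective $a\colon L\to\Rset$ that is positive on all $b_k$. To a nonzero element of degree $r$ in the Rees ring $\bigoplus_rF_r$ attach the pair $(m,r)$, where $x^m$ is its monomial of lowest $a$-degree. These pairs add under multiplication, and by \eqref{lead} they fill out $\Sigma$. The pairs of a graded one-sided ideal form an ideal of $\Sigma$. Lifts of its generators generate the given ideal, because successive cancellation of lowest terms ends in the finite-dimensional space $F_r$. Likewise, lifts of generators of $\Sigma$ generate the Rees ring. Both properties descend to $U$.
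\end{proof}

\begin{lemma}\label{derived}
If $U$ and $U'$ are reddening and derived equivalent, their division rings can be identified so that there is a bridge from $U$ to $U'$.
\end{lemma}
\begin{proof}
By \cite{R}, there are mutually inverse bounded complexes of bimodules $X$ and $Y$, perfect on each side, with $X\otimes^{\mathbf L}_{U'}Y\cong U$. By Lemma \ref{noeth}, their cohomology bimodules, and all sub-bimodules of these, are finitely generated on each side.

Such a bimodule has the same Gelfand--Kirillov dimension on both sides \cite[Ch.~5]{KL}. The algebra $U$ has dimension $N$, since it lies between a quantum affine space and $T$. A finitely generated $U$-module is torsion exactly when its dimension is less than $N$. Since $D\otimes_UX\ne0$, we get $N\le N'$, and by symmetry $N=N'$. Therefore the left and right torsion submodules of each cohomology bimodule $H$ of $X$ coincide. Let $\ol H$ be the quotient by this submodule.

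Nonzero elements of $U'$ act injectively, hence bijectively, on the finite-dimensional $D$-space $D\otimes_U\ol H$. So $D\otimes_UX$ is quasi-isomorphic to $X_D=D\otimes_UX\otimes_{U'}D'$. Defining $Y_D$ in the same way, we obtain $X_D\otimes_{D'}Y_D\cong D$. By the K\"unneth formula, $X_D$ has exactly one nonzero cohomology group, of dimension one over $D$ and over $D'$. A nonzero element of this group identifies it with both $D$ and $D'$. The corresponding $\ol H$ is then a bridge.
\end{proof}

\section{Toric valuations}\label{val}

\subsection{Independence of the torus}
Let
\[
\cV=\{\nu_a\mid a\in\Hom(\ol L,\Rset)\}.
\]
These valuations are trivial on $K$. Call $a$ \emph{generic} if it is injective on $\ol L$. For generic $a$, each $f\in D^\times$ can be written as
\[
f=zx^m+f_1,\qquad z\in K^\times,\quad\nu_a(f_1)>a(m).
\]
The class $\mu_a(f)\in\ol L$ of $m$ is unique, and $\mu_a\colon D^\times\to\ol L$ is a homomorphism. Comparing lowest terms, we see that for $f,g\in D^\times$ and $\lambda\in\kk$,
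\begin{equation}\label{comm}
fg=\lambda gf\quad\Longrightarrow\quad\lambda=v^{2\Lambda(\mu_a(f),\mu_a(g))}.
\end{equation}

\begin{proposition}\label{intrinsic}
If the quantum tori $T$ and $T'$ have the same division ring, then $\cV=\cV'$, and $\ol L$ and $\ol{L'}$ have the same rank. For generic $a'$, the map $m\mapsto\mu'_{a'}(x^m)$ induces an embedding $\ol L\to\ol{L'}$.
\end{proposition}
\begin{proof}
Denote this map by $\psi\colon L\to\ol{L'}$. It kills $L_0$ because $K=K'$. If $\psi(m)=0$, then \eqref{comm} for $T'$ shows that $x^m$ commutes with every $x_i$, so $m\in L_0$. This gives the embedding.

Write a nonzero $t\in T$ as $\sum z_mx^m$, with $z_m\in Z$ and the exponents $m$ distinct modulo $L_0$. The nonzero terms have the distinct values $a'(\psi(m))$ under $\nu'_{a'}$. Hence
\[
\nu'_{a'}(t)=\nu_a(t),\qquad\text{where }a(m)=\nu'_{a'}(x^m).
\]
Both sides are continuous in $a'$, so the equality holds for all $a'\in\Hom(\ol{L'},\Rset)$. Thus $\cV'\subseteq\cV$. The rest follows by symmetry.
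\end{proof}

The valuation $\nu_a$ is $\Zset$-valued exactly when $a$ is integral, so integrality does not depend on the torus either. For $f,g\in D^\times$, write $f\sim g$ if $\nu(f)=\nu(g)$ for all $\nu\in\cV$. By homogeneity and continuity, it is enough to check this for all integral $a$, or for all generic $a$.

\subsection{Finite-dimensional pieces}
Let $w\in D^\times$ and let $I$ be a $K$-subspace of $KTw$. For $0\ne p\in I$, put
\[
I(p)=\{f\in I\mid\nu(f)\ge\nu(p)\text{ for all }\nu\in\cV\}.
\]
Letting $\pm a$ run over a basis of $\Hom(\ol L,\Zset)$, we see that the supports in $\ol L$ of the elements $fw^{-1}$, $f\in I(p)$, lie in a fixed box. So $I(p)$ is finite-dimensional over $K$.

\begin{lemma}\label{eigen}
Let $I$ be a nonzero $K$-subspace of $KTw$. Consider the pairs $g,f\in D^\times$ with $g\sim f$ and $g^{-1}If\subseteq I$.

{\rm(a)} For each such pair, $g^{-1}I(p)f=I(p)$ for all $0\ne p\in I$. In particular, $g^{-1}If=I$.

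{\rm(b)} There is $c\in D^\times$ such that $cfc^{-1}\in K^\times g$ for all such pairs.
\end{lemma}
\begin{proof}
The map $h\mapsto g^{-1}hf$ is injective and $K$-linear, and it preserves every $\nu\in\cV$. So it restricts to a bijection of $I(p)$, which proves (a).

Fix $p$ and a generic $a$. Choose $0\ne c\in I(p)$ with $\nu_a(c)$ maximal. An element of $I(p)$ with the same value differs from a $K$-multiple of $c$ by an element of larger value, which must be zero. Hence $g^{-1}cf\in K^\times c$ for every pair, which proves (b).
\end{proof}

\begin{lemma}\label{torus}
If $I$ is a nonzero left $KT$-submodule of $KTw$ and $Ix_i\subseteq I$ for all $i$, then $I=KT$. The same holds with left and right interchanged.
\end{lemma}
\begin{proof}
By Lemma \ref{eigen}(a), each $I(p)$ is invariant under conjugation by the $x_i^{\pm1}$. So the left ideal $\{t\in KT\mid tI(p)\subseteq KT\}$ is two-sided. It is nonzero because $I(p)$ is finite-dimensional. Since $KT$ is simple, $I(p)\subseteq KT$. Thus $I$ is a nonzero ideal of $KT$.
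\end{proof}

\subsection{Matching cluster variables with theta functions}
\begin{proposition}\label{match}
Let $P$ be a bridge from $U$ to a reddening algebra $U'$. Fix any seed of $U$.

{\rm(a)} For each $i=1,\dots,N$ there is a theta function $f_i\in U'^\circ$ with $f_i\sim x_i$.

{\rm(b)} For each frozen variable $x'_j$ of $U'$ there is $l\in L_f$ with $x'_j\sim x^l$.
\end{proposition}
\begin{proof}
(a) Take $w,w'$ as in \eqref{bounded} and $0\ne p\in P$. Let $a\in\Hom(\ol L,\Zset)$. Every nonzero $t\in T$ satisfies $\nu_a(t)+\nu_{-a}(t)\le0$. For $0\ne f\in U'$, apply this to $t=pf^rw^{-1}\in U$ and let $r\to\infty$. This gives
\begin{equation}\label{width}
\nu_a(f)+\nu_{-a}(f)\le0\qquad(0\ne f\in U').
\end{equation}

Now consider the elements
\[
G_r=w'^{-1}x_i^rp\in U'\qquad(r\ge1).
\]
By \eqref{compat}, the $b'_k$ are linearly independent modulo $L'_0$, so there is a generic $a'$ that is positive on all of them. Let $g,g_0\in L'$ represent $\mu'_{a'}(x_i)$ and $\mu'_{a'}(w'^{-1}p)$. By \eqref{lead}, the theta expansion of $G_r$ contains a theta function $\vt'_{m_r}$ with
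\[
m_r\equiv rg+g_0\pmod{L'_0}.
\]
Theorem \ref{theta}(b) for the non-inverted indices shows that $\vt'_{m_r}\in U'$.

By Proposition \ref{intrinsic}, $\nu_a$ is an integral element of $\cV'$. So Theorem \ref{theta}(a),(b) give
\[
\nu_a(\vt'_{rg+g_0})=\nu_a(\vt'_{m_r})\ge\nu_a(G_r)=r\,a(e_i)+\nu_a(w'^{-1}p).
\]
By Theorem \ref{theta}(c), the left side divided by $r$ tends to $\nu_a(\vt'_g)$. Hence $\nu_a(\vt'_g)\ge a(e_i)$, and likewise $\nu_{-a}(\vt'_g)\ge-a(e_i)$. The same limit in \eqref{width}, with $f=\vt'_{m_r}$, gives $\nu_a(\vt'_g)+\nu_{-a}(\vt'_g)\le0$. Therefore $\nu_a(\vt'_g)=a(e_i)$ for all integral $a$, and we take $f_i=\vt'_g$.

(b) By \eqref{compat} and Theorem \ref{theta}(a), $x'_j$ commutes with each $f_i$ up to a scalar. For generic $a\in\Hom(\ol L,\Rset)$, part (a) shows that $\mu_a(f_i)$ is the class of $e_i$. By \eqref{comm}, the integers $\Lambda(\mu_a(x'_j),e_i)$ do not depend on $a$. So neither does $\mu_a(x'_j)$, and $x'_j\sim x^l$ for some $l\in L$.

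This reasoning applies to every seed of $U$. So for each mutable $k$, the value $\nu(x^l)$ is a linear function of $\nu\in\cV$ in the coordinates given by $T_k$. In that torus $x_k$ is a sum of two monomials whose ratio is not central, so $\nu(x_k)$ is not linear. The functions $\nu(x_i)$, $i\ne k$, are linear. Hence the $k$-th coordinate of $l$ is zero.
\end{proof}

\section{Recovering the algebra from its module category}\label{recover}

\subsection{One exchange relation}
\begin{lemma}\label{local}
Assume that $b_k$ is primitive. Let $I\subseteq KT$ be a nonzero left $KU_k$-module such that $Ix_i\subseteq I$ for all $i$ and $Iu\subseteq KU_k$ for some $u\in D^\times$. Then $I=KU_kx_k^s$ for some $s\in\Zset$.
\end{lemma}
\begin{proof}
The center of $E_k$ is $\kk[L_k]$ for a lattice $L_k$ containing $L_0$ and $b_k$. The form $\Lambda(\cdot,e_k)$ embeds $L_k/L_0$ in $\Zset$. So the center $R$ of $KE_k$ is a Laurent polynomial ring in one variable over $K$. Since $b_k$ is primitive, the $p_j$ are pairwise non-associate primes of $\kk[L_k]$. They divide no nonzero element of $Z$, so they remain pairwise non-associate primes in $R$. Define $\sigma\colon R\to R$ by $fx_k=x_k\sigma(f)$. Then $\sigma(p_j)=p_{j+1}$.

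For $j\ne k$, the space $I$ is stable under the diagonalizable operator $f\mapsto x_j^{-1}fx_j$, hence under its inverse. So $I$ is a $KE_k$-bimodule. By \eqref{shift}, conjugation by $y$ separates the powers of $x_k$. Ideals of $KE_k$ are generated by central elements, and $R$ is a principal ideal domain, so
\[
I=\bigoplus_{r\in\Zset}x_k^rh_r\,KE_k,\qquad h_r\in R .
\]
By Lemma \ref{torus}, $TI=KT$. Since $TI=\bigcup_rx_k^{-r}I$, the element $h_r$ is a unit for all large $r$.

Multiply $I$ on the left by $x_k$, on the left by $x_k^{-1}p_{-1}\in U_k$, and on the right by $x_k$. This gives, respectively,
\[
h_{r+1}\mid h_r,\qquad h_r\mid p_rh_{r+1},\qquad h_{r+1}\mid\sigma(h_r).
\]
By the first two relations there is a set $J\subset\Zset$, bounded above, such that up to units
\[
h_r=\prod_{j\in J,\ j\ge r}p_j .
\]
If $j\in J$, then $p_j\mid h_j\mid\sigma(h_{j-1})$, so $j-1\in J$. Thus $J$ is empty or equal to $\{j\mid j<s\}$ for some $s$.

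If $J$ were empty, then $I=KT$ and $x_k^{-r}u\in KU_k$ for all $r$. By \eqref{star}, each coefficient of $u$ as a Laurent polynomial in $x_k$ would be divisible by $p_j$ for all $j<0$. This is impossible, because $KE_k$ is free over $R$. So $J=\{j\mid j<s\}$, and \eqref{shift} and \eqref{star} give $I=KU_kx_k^s$.
\end{proof}

\subsection{Bridges have free duals}
\begin{theorem}\label{main}
Let $P$ be a bridge from a primitive algebra $U$ to a reddening algebra $U'$. Then there is $g\in D^\times$ such that
\[
P^*=gU\qquad\text{and}\qquad U'=gUg^{-1}.
\]
\end{theorem}
\begin{proof}
Fix a seed of $U$ with primitive columns. We show that after three twists $P^*=U=U'$. Put
\[
Q=KU^\circ P\subseteq KU^\circ w .
\]
This space is twisted along with $P$.

\emph{Step 1: $Q$ is a right $U'^\circ$-module.} Let $x'_j$ be frozen, and take $l\in L_f$ as in Proposition \ref{match}(b). Since $x^l$ is a unit of $U^\circ$, we have $x^{-l}Qx'_j\subseteq Q$. By Lemma \ref{eigen}(a), $Qx'_j=Q$. So the right action of $U'$ extends to $U'^\circ$.

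\emph{Step 2: the first twist.} Let $f_i\in U'^\circ$ be as in Proposition \ref{match}(a). By Step 1, $x_i^{-1}(TQ)f_i\subseteq TQ$. Lemma \ref{eigen}(b) gives $c\in D^\times$ with $cf_ic^{-1}\in K^\times x_i$ for all $i$. After twisting by $c$, we have $x_i\in KU'^\circ$, and so $Qx_i\subseteq Q$ for all $i$. By Lemma \ref{torus}, $TQ=KT$.

\emph{Step 3: the second twist.} For each mutable $k$, Lemma \ref{local} applies to $U_kQ$, with $u=w^{-1}$. So $U_kQ=KU_kx_k^{s_k}$. Put $s=\sum s_ke_k$. The $x_j$ with $j\ne k$ are units of $U_k$, so $U_kQ=KU_kx^s$ for every $k$. After twisting by $x^s$, we have $U_kQ=KU_k$ for all $k$, and still $TQ=KT$. By \eqref{star},
\begin{equation}\label{dual}
Pf\subseteq KU^\circ\iff Qf\subseteq KU^\circ\iff f\in KU^\circ .
\end{equation}

\emph{Step 4: the third twist.} For $\nu\in\cW$, let $n_\nu$ be the least value of $\nu$ on $P$. For a fixed $0\ne p\in P$, we have $\nu(w)\le n_\nu\le\nu(p)$. So $n_\nu$ is finite, and it is zero for all but finitely many $\nu$. Since $Z$ is factorial, we can choose first $z\in K^\times$ and then $l\in L_f$ so that $\nu(zx^l)=n_\nu$ for all $\nu\in\cW$. Twist by $zx^l$. This element is a unit of $KU^\circ$, so \eqref{dual} is preserved, and now all $n_\nu$ are zero. By \eqref{W}, $P^*=U$.

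\emph{Step 5: $U'=U$.} The dual $P^*=U$ is a left $U'$-module containing $1$, so $U'\subseteq U$. Let $T'$ be the torus of any seed of $U'$. The right $KT'$-module $PKT'\subseteq w'KT'$ is stable under left multiplication by $U$, and $U$ contains the variables of that seed. By Lemma \ref{torus}, $PKT'=KT'$, so $U\subseteq KT'$. By \eqref{star}, $U\subseteq KU'^\circ$. Finally, for $f\in U$ and $0\ne p\in P$, we have $w'^{-1}f^rp\in U'$ for all $r\ge0$. Hence $\nu(f)\ge0$ for all $\nu\in\cW'$, and $f\in U'$ by \eqref{W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(a) By Lemma \ref{morita}, we may take the invertible bimodule $P$ to be a bridge. Then $P^*=\Hom_U(P,U)$. Let $g$ be as in Theorem \ref{main}. A finitely generated projective module equals its double dual, so
\[
P=\{f\in D\mid fgU\subseteq U\}=Ug^{-1}.
\]
Right multiplication by $g$ identifies $P$ with $U_\phi$, where $\phi(f)=g^{-1}fg$.

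(b) The first claim is (a) with $U'=U$. The second follows from Lemma \ref{derived} and Theorem \ref{main}.
\end{proof}

\section{Equivalences between the algebras of surfaces}\label{surf}

Bordered surfaces with marked points are connected and oriented, with the usual small cases excluded, as in \cite{FST,BY}. If $(S,M)$ is not a once-punctured closed surface, then its quivers have reddening sequences \cite{Mi}, and its $g$-vector fan is dense in $\Rset^n$ \cite{Yu}.

\subsection{Recovering the quiver}
\begin{proposition}\label{quiver}
Let $U$ and $U'$ be quantum upper cluster algebras with $n\geq1$ and all frozen variables inverted. Assume that $U'$ is reddening and has a dense $g$-vector fan. Suppose that $U=U'$ as algebras. Then for every seed of $U$ there is a seed of $U'$ with the same mutable variables, up to order and multiplication by units of $U$. For these seeds,
\[
B=\varepsilon B'\quad\text{and}\quad v^{2d}=v'^{\,2\varepsilon d'},\qquad\text{where }\varepsilon=\pm1 .
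\]
\end{proposition}
\begin{proof}
Choose a generic $a'$ that is positive on all $b'_k$. Send $m\in L$ to the mutable part of $\mu'_{a'}(x^m)$. By Proposition \ref{intrinsic}, this defines a surjective linear map $L\otimes\Rset\to\Rset^{n'}$. By density, some $m\in L$ with all mutable coordinates positive is sent into the interior of the $g$-vector cone of a seed of $U'$.

By \eqref{lead}, the theta expansion of $x^m$ contains some $\vt'_g$ with $g$ representing $\mu'_{a'}(x^m)$. By Theorem \ref{theta}(b), $\nu(\vt'_g)\ge\nu(x^m)$ for all integral $\nu\in\cV$. Since $\vt'_g\in U\subseteq T$, this forces
\[
\vt'_g=zx^m,\qquad z\in Z .
\]
From now on, primes refer to the seed just found. By Theorem \ref{theta}(d), $\vt'_g$ is a monomial of $T'$ with all mutable exponents positive. All factors of $zx^m$ lie in $U\subseteq T'$, so $z$ and the mutable $x_k$ are units of $T'$. The frozen $x_j$ are already units of $U$. Thus $T\subseteq T'$. The center of $U$ is $Z=Z'$, so $z$ is a unit of $Z$, and $\vt'_g$ is a unit of $T$. The same argument now gives $T'\subseteq T$.

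So $T=T'$, and both $L$ and $L'$ are identified with $T^\times/\kk^\times$. By \eqref{star}, $x^m\in U$ exactly when the mutable coordinates of $m$ are nonnegative. The invertible elements of this monoid of exponents form $L_f$, and the quotient by $L_f$ is free on $e_1,\dots,e_n$. Therefore $L_f=L'_f$, $n=n'$, and after renumbering $e_k\equiv e'_k\pmod{L_f}$. This is the first claim.

It follows that $E_k=E'_k$. Also $U_k=U'_k$, since both are obtained from $U$ by inverting the same elements. Comparing the summands with $r=-1$ in \eqref{star}, we see that $p_{-1}$ and $p'_{-1}$ differ by a unit of $E_k$. So $b_k=\varepsilon_kb'_k$ with $\varepsilon_k=\pm1$. By \eqref{shift}, $v^{2d}=v'^{\,2\varepsilon_kd'}$. Hence $\varepsilon_k$ does not depend on $k$.
\end{proof}

\subsection{Principal coefficients}\label{principal}
Let $B$ be a skew-symmetric $n\times n$ matrix. Consider an extended exchange matrix with $N=2n$, top block $B$, and bottom block in $GL_n(\Zset)$. Then $e_1,\dots,e_n,b_1,\dots,b_n$ is a basis of $L$. So there is a unique skew-symmetric form $\Lambda$ that satisfies \eqref{compat} with $d=1$ and vanishes on the span of $e_1,\dots,e_n$. It is nondegenerate. Call such a seed \emph{principal}.

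For two principal seeds with the same $B$ and $v$, matching these bases gives an isomorphism of the tori. By \eqref{star}, it restricts to an isomorphism of the algebras $U^\circ$.

A mutation of a principal seed is principal. Indeed, the bottom blocks remain invertible, and we may assume that the initial one is the identity, so that all their columns are sign-coherent \cite{GHKK}. Then one of the two terms of each exchange relation has no frozen factor. Hence the new variable commutes with the other mutable variables.

We define $U_v(S,M)$ to be the algebra $U^\circ$ of a principal seed whose matrix $B$ comes from a triangulation of $(S,M)$. It is primitive. By the preceding remarks, it depends only on the mutation class of $B$, up to isomorphism.

\subsection{Recovering the surface}
\begin{proof}[Proof of Theorem \ref{B}]
By \cite[Theorem B]{BY}, condition (3) holds exactly when the two exchange matrices are mutation equivalent up to renumbering, and also exactly when they are so up to renumbering and sign. Thus (3) implies (2) by \S\ref{principal}. Condition (2) implies both Morita and derived equivalence.

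Assume (1). If both surfaces are closed with one puncture, then Lemma \ref{morita} and Proposition \ref{intrinsic} give $2n=2n'$. Since $n=6g-3$ in genus $g$, the surfaces are homeomorphic. Otherwise we may assume that $(S',M')$ is not of this kind. Then Theorem \ref{A}(a) gives (2), and Proposition \ref{quiver} gives (3).

If neither surface is closed with one puncture, both algebras are reddening. So derived equivalence implies (2) by Theorem \ref{A}(b).
\end{proof}

\begin{corollary}\label{skein}
Two unpunctured bordered surfaces, each with at least two marked points, are homeomorphic if their localized skein algebras, at transcendental parameters, are derived equivalent.
\end{corollary}
\begin{proof}
By \cite{Mu}, the localized skein algebra is a quantum upper cluster algebra whose frozen variables are the inverted boundary arcs. Each $b_k$ is the alternating sum of the four sides of a quadrilateral. Without punctures, adjacent sides are distinct, and at most one pair of opposite sides is identified. So $b_k$ has an entry $\pm1$. Now apply Theorem \ref{A}(b), Proposition \ref{quiver} and \cite[Theorem B]{BY}. Each exceptional pair contains a punctured surface, so neither occurs.
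\end{proof}

\section{Classification of Picard groups}\label{pic}

\subsection{Surfaces}
\begin{proof}[Proof of Theorem \ref{C}]
Put $U=U_v(S,M)$. Then $\Pic U=\Out U$ by Theorem \ref{A}(b). The units of $U$ are the nonzero scalar multiples of frozen Laurent monomials. Taken modulo units, the mutable cluster variables of $U$ correspond bijectively to the cluster variables of $\cA(S,M)$, compatibly with seeds and mutation. Indeed, both are indexed by tagged arcs, see \cite[Theorem 6.1]{BZ} and \cite{FT}, and distinct variables have distinct $g$-vectors.

Let $\phi\in\Aut U$. Apply Proposition \ref{quiver} to the given cluster structure and its image under $\phi$. The parameters agree, so $\varepsilon=1$. Thus $\phi$ permutes the cluster variables modulo units, takes clusters to clusters, and preserves exchange matrices. Adjacent clusters are those differing in one variable, so this permutation commutes with mutation. It therefore comes from a unique element of $\Aut^+\cA(S,M)$.

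This defines a homomorphism on $\Aut U$ with the stated kernel. Inner automorphisms only rescale cluster variables, so it descends to $\Out U$. An element of $\Aut^+\cA(S,M)$ is given by a labeled seed with the same exchange matrix as the initial one. The corresponding seed of $U$ is principal. By \S\ref{principal}, some automorphism of $U$ takes the initial mutable variables to the mutable variables of that seed. This proves surjectivity.
\end{proof}

\subsection{Quantum Schubert cell algebras}
\begin{proof}[Proof of Theorem \ref{D}]
By \cite{GLS,GY}, $A_q(\mathfrak n(w))$ is a skew-symmetric quantum upper cluster algebra with no inverted frozen variables. In the seed of a reduced word for $w$, the column of a mutable position has an entry $\pm1$ at the next occurrence of the same letter. So the algebra is primitive. It is reddening by \cite{Y3}. Its units are scalars, so $\Out=\Aut$, and the first two claims follow from Theorem \ref{A}.

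The algebra $U_q(\mathfrak n_+)$ is obtained for the longest element $w$. The algebra $\mathcal O_q(M_n)$ is obtained for a Grassmannian permutation in type $A_{2n-1}$. Their automorphism groups are the stated ones by \cite{Y1} and \cite{Y2}, respectively.
\end{proof}

\end{document}
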